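# Bicrossproducts of multiplier Hopf algebras without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Delvaux, Van Daele and Wang proved that the bicrossproduct $A\#B$ of a matched pair of *regular* multiplier Hopf algebras is a regular multiplier Hopf algebra, provided the coaction satisfies a covering assumption. We remove the regularity of both factors. For a matched pair of arbitrary multiplier Hopf algebras, we show that $A\#B$ is a multiplier Hopf algebra if and only if two finiteness conditions hold. Both always hold for Hopf algebras, so the result also contains Majid's theorem.

We prove that the two conditions are automatic as soon as one factor is regular. In particular, the covering assumption can be dropped from the original theorem. We also show that $A\#B$ is regular, or is an algebraic quantum group, if and only if both factors are.

Two examples accompany the theory. One is a bicrossproduct that is neither unital nor regular. The other shows that a stronger covering property, expected by Delvaux, Van Daele and Wang, fails even for algebraic quantum groups.

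## 0. Introduction

Suppose that a group factorizes as $KH$, where the subgroups $K$ and $H$ intersect trivially. The formula $hk=(h\triangleright k)(h\triangleleft k)$ defines a left action of $H$ on the set $K$ and a right action of $K$ on the set $H$. They satisfy
$$(hh')\triangleleft k=(h\triangleleft(h'\triangleright k))(h'\triangleleft k),\qquad h\triangleright(kk')=(h\triangleright k)((h\triangleleft k)\triangleright k').\tag{0.1}$$
Majid's bicrossproduct is the Hopf algebra version of such a *matched pair* of groups (see [M1] and Theorem 6.2.3 in [M2]). A right action of a Hopf algebra $A$ on a Hopf algebra $B$, together with a compatible left coaction $\Gamma$ of $B$ on $A$, makes the smash product $A\#B$ into a Hopf algebra. The antipodes need not be bijective.

For infinite groups one needs algebras without identity. After special cases in [De1] and [De2], Delvaux, Van Daele and Wang obtained the construction for regular multiplier Hopf algebras, those whose antipode is a bijection of the algebra. This is Theorem 4.1 of [De-VD-W1], whose March 2009 version we follow for all numbering. Integrals and duality are studied further in [De-VD-W2]. An operator algebraic theory, which also allows cocycles, is found in [V-V].

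As far as we know, the theorem of [De-VD-W1] is still the most general one for multiplier Hopf algebras. It has two restrictions. The first is regularity, because of which it does not contain Majid's theorem. The second is a covering condition on $\Gamma$, Assumption 2.6 of that paper, whose status is left there as a problem.

Regularity is essential for the existing proof. It writes the canonical maps of $A\#B$ in terms of a twist map $R$, a cotwist map $T$ and their inverses, and these inverses involve $S_A^{-1}$ and $S_B^{-1}$. In general the antipode is only known to take values in the multiplier algebra. It is then not even clear that $R$ is defined, or that elements of $B$ are multipliers of $A\#B$.

The *main purpose of this paper* is to treat arbitrary multiplier Hopf algebras. We first work with right modules only, where all the necessary coverings exist. This gives a coproduct with values in a right multiplier algebra, and one bijective canonical map. We then determine exactly when the other canonical map exists and is bijective.

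*Content of the paper*

In *Section* 1 we construct the smash product. In *Section* 2 we treat coactions, write Majid's conditions in a form that needs no covering assumption, and introduce the examples. In *Section* 3 we construct the coproduct. *Section* 4 contains the *main results*. Theorem 4.1 is the necessary and sufficient criterion. Theorem 4.2 shows that it holds when one factor is regular, and in fact under weaker hypotheses. Theorem 4.3 deals with regularity and integrals. In *Section* 5 we say what remains open.

*Notations, conventions and basic references*

We work over $\mathbb C$. We write $\iota$ for identity maps and use the leg numbering notation. A product of two spaces means the span of the products.

A multiplier Hopf algebra is a non-degenerate algebra $A$ with a homomorphism $\Delta:A\to M(A\otimes A)$ such that
$$T_1(a\otimes a')=\Delta(a)(1\otimes a'),\qquad T_2(a\otimes a')=(a\otimes1)\Delta(a')$$
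are bijections of $A\otimes A$, and $T_2\otimes\iota$ commutes with $\iota\otimes T_1$ (coassociativity). We use the following known facts.

- There is a counit $\varepsilon$, which is a homomorphism, and an antipode $S:A\to M(A)$, which is an anti-homomorphism. With $\mu(p\otimes q)=pS(q)$ and $\nu(p\otimes q)=S(p)q$ we have $\mu T_2=\iota\otimes\varepsilon$ and $\nu T_1=\varepsilon\otimes\iota$. Also $T_2^{-1}(z\otimes a)(1\otimes c)=(z\otimes1)(S\otimes\iota)T_1(a\otimes c)$. See [VD1].
- Every finite subset of $A$ has a two-sided unit in $A$, also without regularity [VD-Ve]. We say that a statement holds *for large $l$* if it holds for all two-sided units $l$ of some finite subset.
- $A$ is regular if and only if $S$ is a bijection of $A$. In that case $T_3(a\otimes a')=(1\otimes a')\Delta(a)$ and $T_4(a\otimes a')=\Delta(a')(a\otimes1)$ are bijections of $A\otimes A$. If moreover $A$ has a left (equivalently, a right) integral, it is called an algebraic quantum group, and that integral is unique up to a scalar. See [VD2].

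It follows that $AS(A)=S(A)A=A$, and that $\Delta$, $\varepsilon$ and $S$ extend to $M(A)$. Writing $\xi\in A\otimes A$ as a value of $T_2$ or of $T_1$, we find for $m\in M(A)$ that
$$\mu(\xi\Delta(m))=\varepsilon(m)\mu(\xi),\qquad \nu(\Delta(m)\xi)=\varepsilon(m)\nu(\xi).\tag{0.2}$$

A *module* is a unital right module, unless stated otherwise. A linear map $F$ on $A$ is *covered* (from the left) if there is $e\in A$ with $F(ea)=F(a)$ for all $a$. Then $\sum F(a_{(1)})\otimes a_{(2)}$ stands for $(F\otimes\iota)((e\otimes1)\Delta(a))$, which does not depend on $e$ (see [VD3]). For example, $a\mapsto na$ is covered for every element $n$ of an $A$-module.

Let $X$ be a non-degenerate algebra with right local units. We denote by $M_r(X)$ the algebra of *right multipliers*, that is, of left $X$-linear maps of $X$, written on the right. It contains $X$ as a right ideal, and $M(X)=\{m\in M_r(X)\mid mX\subseteq X\}$. Every $X$-module becomes an $M_r(X)$-module by $(vx)m=v(xm)$. This is well defined because $xm=x(em)$ when $xe=x$. So an identity in $M_r(X)$ can be applied to any $X$-module. We will do this often.

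## 1. Actions and smash products

From now on, $A$ and $B$ are arbitrary multiplier Hopf algebras. For an $A$-module $N$ we put
$$t_N(n\otimes a)=\sum na_{(1)}\otimes a_{(2)}.$$
Under the identification $N\otimes A=N\otimes_A(A\otimes A)$ this is $\iota\otimes T_2$, so $t_N$ is bijective. The tensor product of two $A$-modules is an $A$-module by $(n\otimes n')a=\sum na_{(1)}\otimes n'a_{(2)}$, and coassociativity gives $t_{N\otimes N'}=(t_{N'})_{23}(t_N)_{13}$. For a $B$-module $V$, the analogous bijection of $V\otimes B$ is denoted by $t^B_V$.

We begin with a lemma that will replace arguments with the inverse antipode. Its proof adapts the argument for the existence of local units in [Dr-VD-Z] and [VD-Ve].

**1.1 Lemma** Let $\phi:A\to M_r(X)$ be a homomorphism with $X\phi(A)=X$.

i) Let $a_k\in A$ and $w_k\in M_r(X)$ be finitely many elements such that $\sum_k\sum la_{k(1)}\otimes\phi(a_{k(2)})w_k=0$ for all $l\in A$. Then $\sum_k\varepsilon(a_k)w_k=0$.

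ii) Let $\varepsilon(a)=1$, $w\in M_r(X)$ and $\zeta\in A\otimes M_r(X)$. If $\sum la_{(1)}\otimes\phi(a_{(2)})w=(l\otimes1)\zeta$ for all $l\in A$, then $w=\phi(e)w$ for some $e\in A$.

**Proof:** For $z,a\in A$ write $T_2^{-1}(z\otimes a)=\sum z_j\otimes a'_j$. Multiplying from the right by $1\otimes c$, we see that $\sum z_ja'_j=\varepsilon(a)z$ and
$$\sum zS(la_{(1)})\otimes a_{(2)}=\sum z_jS(l)\otimes a'_j .$$
As $z_j\in AS(A)$, we have $z_jS(l)=z_j$ for large $l$. Hence
$$\sum zS(la_{(1)})a_{(2)}=\varepsilon(a)z\qquad\text{for large }l.\tag{1.1}$$

For i), take $l$ large and apply the map $c\otimes v\mapsto\phi(zS(c))v$. We get $\phi(z)\sum\varepsilon(a_k)w_k=0$ for all $z$. This suffices because $X\phi(A)=X$.

For ii), choose $f$ with $(f\otimes1)\zeta=\zeta$ and write $(f\otimes1)\Delta(a)=\sum c_j\otimes d_j$. Then $\zeta=\sum c_j\otimes\phi(d_j)w$. The same map, with $l$ large, gives $\phi(z)w=\phi(z)\phi(e)w$ for all $z$, where $e=\sum S(c_j)d_j$. $\square$

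**1.2 Definition** We call $B$ a *right $A$-module algebra* if it is an $A$-module, with action $\triangleleft$, such that
$$(bb')\triangleleft a=\sum(b\triangleleft a_{(1)})(b'\triangleleft a_{(2)}).\qquad\square$$

We assume this from now on. The rule $1\triangleleft a=\varepsilon(a)1$ has the following substitute. Given $c\in B$ and $a\in A$, we have for large $f\in B$
$$(c\otimes1)t_B(f\otimes a)=c\otimes a,\qquad\text{and hence}\qquad c(f\triangleleft a)=\varepsilon(a)c.\tag{1.2}$$
Indeed, if $c\otimes a=t_B(\sum c_j\otimes a_j)$, then $(c\otimes1)t_B(f\otimes a)=t_B(\sum c_jf\otimes a_j)$.

**1.3 Definition** A *covariant module* is a space $V$ that is both an $A$-module and a $B$-module, such that
$$(vb)a=\sum(va_{(1)})(b\triangleleft a_{(2)}).$$
A *morphism* is a map that is $A$-linear and $B$-linear. $\square$

The algebra $B$ is itself covariant. If $L$ is an $A$-module and $V$ is covariant, then the $A$-module $L\otimes V$ is covariant, with $B$ acting on $V$ only. Covariance of $V$ says that $v\otimes b\mapsto vb$ is a morphism from $L\otimes B$ onto $V$, where $L$ is the $A$-module underlying $V$.

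**1.4 Proposition** Let $E=A\#B$ be the covariant module $A\otimes B$, with the product
$$(a\#b)(a'\#b')=\sum aa'_{(1)}\#(b\triangleleft a'_{(2)})b'.$$
Then $E$ is a non-degenerate associative algebra with right local units. Every covariant module is an $E$-module by $v(a\#b)=(va)b$.

**Proof:** For $v$ in a covariant module $V$, the map $y\mapsto vy$ is a morphism $E\to V$. So $(vy)y'=v(yy')$, and the case $V=E$ gives associativity. If $e\in A$ and $f\in B$ fix finitely many given elements of $E$, then $e\#f$ is a right unit for them.

Finally, suppose that $Ey=0$, where $y=\sum a_i\#b_i$. Then $\sum la_{i(1)}\otimes c(f\triangleleft a_{i(2)})b_i=0$ for all $l,c,f$. Taking $f$ large gives $\sum la_i\otimes cb_i=0$, so $y=0$. $\square$

The actions embed $A$ and $B$ in $M_r(E)$. In that algebra we have $a\#b=ab$ and $AE=EA=EB=E$. We do not claim at this stage that $BE\subseteq E$.

## 2. Coactions and matched pairs

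*Coactions*

We use the notion of [De-VD-W1], with injectivity replaced by the equivalent counit property.

**2.1 Definition** A *left coaction* of $B$ on $A$ is a linear map $\Gamma:A\to M(B\otimes A)$ such that $(b\otimes1)\Gamma(a)$ and $\Gamma(a)(b\otimes1)$ always belong to $B\otimes A$, and
$$(\iota\otimes\Gamma)\Gamma=(\Delta\otimes\iota)\Gamma,\qquad(\varepsilon\otimes\iota)\Gamma=\iota.\qquad\square$$

The first equation is read after multiplication by an element of $B$ in the first factor. We write $\Gamma(a)=\sum a_{(-1)}\otimes a_{(0)}$.

**2.2 Proposition** For a $B$-module $V$, the map $g_V(v\otimes a)=(v\otimes1)\Gamma(a)$ is a bijection of $V\otimes A$, with inverse $v\otimes a\mapsto\sum vS(a_{(-1)})\otimes a_{(0)}$. Moreover $g_{V\otimes V'}=(g_{V'})_{23}(g_V)_{13}$ for two $B$-modules.

**Proof:** The last formula is coassociativity of $\Gamma$. For the rest it is enough to take $V=B$, since $g_V=\iota\otimes_Bg_B$.

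For a functional $\omega$ on $A$ put $\Gamma_\omega(a)=(\iota\otimes\omega)\Gamma(a)\in M(B)$. Given $b$ and $a$, choose $f$ with $bS(f)=b$, write $\Gamma(a)(f\otimes1)=\sum p_i\otimes a_i$, and put $g'(b\otimes a)=\sum bS(p_i)\otimes a_i$. Then $(\iota\otimes\omega)g'(b\otimes a)=bS(\Gamma_\omega(a))$, so $g'$ is a well-defined linear map.

Let $m=\Gamma_\omega(a)$, so that $\varepsilon(m)=\omega(a)$. Coassociativity of $\Gamma$ and (0.2) give, for all $d\in B$,
$$\big((\iota\otimes\omega)g_Bg'(b\otimes a)\big)\,d=b\,\nu(\Delta(m)(f\otimes d))=\omega(a)bd,$$
$$\big((\iota\otimes\omega)g'g_B(b\otimes a)\big)\,S(d)=\mu((b\otimes d)\Delta(m))=\omega(a)bS(d).$$
Hence $g'=g_B^{-1}$. $\square$

*Matched pairs*

The next notation extends Proposition 3.3 and Notation 3.4 of [De-VD-W1].

**2.3 Notation** For a covariant module $V$, let $P_V=g_Vt_V$. This is a bijection of $V\otimes A$. We write $P$ for $P_B$. If $N$ is an $A$-module, then $V\boxtimes N$ denotes $V\otimes N$, with $B$ acting on $V$ and with
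$$(v\otimes n)\bullet a=(1\otimes n)P_V(v\otimes a)=\sum(va_{(1)}\otimes n)\Gamma(a_{(2)}).$$
Here $(1\otimes n)(v'\otimes a')$ means $v'\otimes na'$. $\square$

These constructions are natural in $V$ and $N$. For an $A$-module $L$ we have $P_{L\otimes V}=(P_V)_{23}(t_L)_{13}$. Therefore $(L\otimes V)\boxtimes N=L\otimes(V\boxtimes N)$, in the sense that
$$(l\otimes\xi)\bullet a=\sum la_{(1)}\otimes(\xi\bullet a_{(2)}).\tag{2.1}$$

**2.4 Definition** We call $(A,B)$ a *matched pair* if for all $a,a',x\in A$ and $b,c\in B$

(M1) $\quad((c\otimes x)\bullet a)\bullet a'=(c\otimes x)\bullet(aa')$,

(M2) $\quad(1\otimes x\otimes1)(\iota\otimes\Delta)P(c\otimes a)=\sum\big(((c\otimes x)\bullet a_{(1)})\otimes1\big)\Gamma_{13}(a_{(2)})$,

(M3) $\quad((c\otimes1)\Delta(b))\bullet a=\sum((c\triangleleft a_{(1)})\otimes1)\Delta(b\triangleleft a_{(2)})$,

(M4) $\quad(cb\otimes x)\bullet a=\sum((c\otimes x)\bullet a_{(1)})((b\triangleleft a_{(2)})\otimes1)$.

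In (M3) the operation $\bullet$ is that of $B\boxtimes B$, and elsewhere it is that of $B\boxtimes A$. $\square$

By (M1) and the surjectivity of $P$, the space $B\boxtimes A$ is a unital $A$-module. So $a_{(1)}$ is covered in (M2) and (M4), without any further assumption.

**2.5 Remark** These are Majid's conditions. Condition (M1) is the equation $P(\iota\otimes m_A)=(\iota\otimes m_A)P_{13}P_{12}$ of Theorem 3.14 in [De-VD-W1], where $m_A$ is the multiplication. The other hypotheses of that paper (see Definition 2.7, Proposition 3.10 and Assumption 3.12 there) are
$$(\iota\otimes\Delta)\Gamma(a)=\sum\Gamma_{12}(a_{(1)})\Gamma_{13}(a_{(2)}),\qquad\Delta(b\triangleleft a)=\Delta(b)\bullet a,$$
$$P(b\otimes a)=\sum\Gamma(a_{(1)})((b\triangleleft a_{(2)})\otimes1).$$
Assumption 2.6 serves to give the first of these a meaning. Apply each equation to $a_{(2)}$ and multiply from the left by $c\triangleleft a_{(1)}$ in the first factor. In the first and third equation, also multiply by $x$ in the second factor. The results are (M2), (M3) and (M4). So the matched pairs of [De-VD-W1], and likewise those of [M2], are matched pairs in our sense. Because $t_B$ is surjective, this step can be reversed whenever the three equations have a meaning. $\square$

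From now on, $(A,B)$ is a matched pair.

**2.6 Proposition** Let $V$ be covariant and let $N$ be an $A$-module.

i) $V\boxtimes N$ is a covariant module.

ii) $P_{V\boxtimes N}=(t_N)_{23}(P_V)_{13}$.

iii) $(\iota\otimes\varepsilon)P_V(v\otimes a)=va$, and $\varepsilon(b\triangleleft a)=\varepsilon(b)\varepsilon(a)$.

**Proof:** For $V=B$ and $N=A$, statement i) is (M1) together with (M4), and ii) is (M2). Both pass to any $N$ through the maps $x\mapsto nx$ from $A$ to $N$. They pass to $V=L\otimes B$ by (2.1) and the formula for $P_{L\otimes V}$. Finally, every covariant module is a quotient of some $L\otimes B$.

For iii), take $N=\mathbb C$ with the action given by $\varepsilon$. Then ii) reads $g_Vt_{V\boxtimes\mathbb C}=g_Vt_V$. Cancelling $g_V$ and applying $\iota\otimes\varepsilon$ gives the first formula.

Next apply $\varepsilon\otimes\iota$ to (M3):
$$\sum\varepsilon((cb_{(1)})\triangleleft a_{(1)})\,b_{(2)}\triangleleft a_{(2)}=\sum\varepsilon(c\triangleleft a_{(1)})\,b\triangleleft a_{(2)}.$$
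Both sides are covered in $a$. Applying the equation to the first leg of $\Delta(a)$, we see that
$$\sum\varepsilon((cb_{(1)})\triangleleft a_{(1)})\,b_{(2)}\otimes a_{(2)}\qquad\text{and}\qquad\sum\varepsilon(c\triangleleft a_{(1)})\,b\otimes a_{(2)}$$
have the same image under $t_B$. So they are equal, and $\varepsilon\otimes\varepsilon$ gives $\varepsilon((cb)\triangleleft a)=\varepsilon(c\triangleleft a)\varepsilon(b)$. For large $c$ we have $cb=b$, and $\varepsilon(c\triangleleft a)=\varepsilon(a)$ by (1.2). $\square$

*Examples*

For a commutative ring $\Lambda$, the additive groups $H=K=\Lambda^2$ satisfy (0.1) with
$$(s,z)\triangleright(x,y)=(x,\,y+sx),\qquad(s,z)\triangleleft(x,y)=(s,\,z+2sy+s^2x).\tag{2.2}$$

**2.7 Example** Take a matched pair of groups with $K$ infinite, for instance (2.2) with $\Lambda=\mathbb Z$. Let $A$ be generated by the entries of $2\times2$ matrices $u^{r,h}$, for $r\ge0$ and $h\in H$. The relations say that the transpose of $u^{r+1,h^{-1}}$ is the inverse of $u^{r,h}$. With $\Delta(u_{ij})=\sum_n u_{in}\otimes u_{nj}$ for each of these matrices, $A$ is Takeuchi's free Hopf algebra on a direct sum of matrix coalgebras [T]. Giving the entries of $u^{r,h}$ degree $h$, we obtain a grading $A=\bigoplus A_h$ by subcoalgebras.

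For $k\in K$ define a linear map $a\mapsto a^k$, first on the free algebra, by
$$1^k=1,\qquad(u^{r,h}_{ij})^k=u^{r,h\triangleleft k}_{ij},\qquad(aa')^k=a^{h'\triangleright k}\,a'^{\,k}\quad\text{if $a'$ has degree }h'.$$
By (0.1), it sends degree $h$ to degree $h\triangleleft k$, and $(a^k)^{k'}=a^{kk'}$. The defining relations have trivial degree, and so they are sent to defining relations. We obtain a right action of $K$ on $A$ by coalgebra maps.

Let $B$ be the algebra of finitely supported functions on $K$. For $a\in A_h$ put $(b\triangleleft a)(k)=\varepsilon(a)b(h\triangleright k)$, and let $\Gamma(a)$ be the function $k\mapsto a^k$. Viewing $\xi\in B\otimes N$ as a function from $K$ to $N$, we get
$$(\xi\bullet a)(k)=\xi(h\triangleright k)\,a^k .$$
Now (M1) is the rule for $(aa')^k$, and (M2) says that $a\mapsto a^k$ is comultiplicative. By (0.1), both sides of (M3) take the value $\varepsilon(a)c(h\triangleright k)b(h\triangleright(kk'))$ at $(k,k')$. Both sides of (M4) take the value $(cb)(h\triangleright k)\,xa^k$ at $k$. So we have a matched pair. $\square$

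**2.8 Example** Take (2.2) with $\Lambda=\mathbb Q_p$. (Other matched pairs of $p$-adic groups appear in [B-S-V].) Let $B$ be the algebra of locally constant functions with compact support on $K$. Let $A$ be the convolution algebra of such functions on $H$. We write $a=\int a(h)\lambda_h\,dh$, where the $\lambda_h$ are group-like multipliers. Both $A$ and $B$ are algebraic quantum groups [L-VD]. Put
$$(b\triangleleft a)(k)=\int a(h)b(h\triangleright k)\,dh,\qquad\Gamma(a)(k)=\int a(h)\lambda_{h\triangleleft k}\,dh.$$
The action is unital because each $b$ is fixed by an open subgroup of $H$. The element $\Gamma(a)(b\otimes1)=(b\otimes1)\Gamma(a)$ is the function $(k,h)\mapsto b(k)a(h\triangleleft(-k))$, which belongs to $B\otimes A$. We have
$$(\xi\bullet a)(k)=\int a(h)\,\xi(h\triangleright k)\lambda_{h\triangleleft k}\,dh.$$
Conditions (M1)–(M4) hold for the elements $\lambda_h$ by the computations of the previous example. They follow for elements of $A$ by integration. $\square$

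## 3. The smash coproduct as a right multiplier

We obtain the coproduct from a tensor product of modules. This point of view on multiplier bialgebras is developed in [J-Ve].

**3.1 Proposition** Let $V$ and $V'$ be covariant. Denote by $V\odot V'$ the $A$-module $V\boxtimes V'$, with $B$ now acting through $\Delta_B$. Then $V\odot V'$ is covariant. For every $A$-module $N$ we have
$$(V\odot V')\boxtimes N=V\boxtimes(V'\boxtimes N)\quad\text{as }A\text{-modules}.\tag{3.1}$$
In particular, $\odot$ is associative.

**Proof:** Let $\xi=v\otimes v'$ and $c,d\in B$. By covariance of $V'$, the element $(v\otimes v'd)\bullet a$ is the image of $(t_{V'})_{23}(P_V)_{13}(\xi\otimes a)$ under the map $\eta\otimes a'\mapsto\eta(1\otimes(d\triangleleft a'))$. By Proposition 2.6.ii, it is therefore the image of $\sum((\xi\bullet a_{(1)})\otimes1)\Gamma_{13}(a_{(2)})$. Replace $v$ by $vc$ and use the covariance of $V\boxtimes V'$. This gives
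$$(\xi(c\otimes d))\bullet a=\sum(\xi\bullet a_{(1)})\big((c\otimes d)\bullet a_{(2)}\big).$$
Choose $f\in B$ with $vf=v$ and substitute $(f\otimes1)\Delta(b)$ for $c\otimes d$. By (M3), and again the covariance of $V\boxtimes V'$,
$$(\xi\Delta(b))\bullet a=\sum(\xi\bullet a_{(1)})((f\triangleleft a_{(2)})\otimes1)\Delta(b\triangleleft a_{(3)})=\sum(\xi\bullet a_{(1)})\Delta(b\triangleleft a_{(2)}).$$
So $V\odot V'$ is covariant. By Propositions 2.2 and 2.6.ii,
$$P_{V\odot V'}=(g_{V'})_{23}P_{V\boxtimes V'}=(P_{V'})_{23}(P_V)_{13}.$$
This proves (3.1). Associativity for the actions of $B$ is coassociativity of $\Delta_B$. $\square$

The actions of $E$ on $E\odot E$ and on $E\boxtimes A$ commute with left multiplications, by naturality. This allows the following definition.

**3.2 Definition** We denote these two actions by the homomorphisms
$$\Delta_\#:E\to M_r(E\otimes E),\qquad\rho:E\to M_r(E\otimes A).$$
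For $a\in A$ we write $\rho(a)$ for the operator $\xi\mapsto\xi\bullet a$ on either space. Thus
$$\rho(a)=\sum(a_{(1)}\otimes1)\Gamma(a_{(2)}),\qquad\rho(ab)=\rho(a)(b\otimes1),\qquad\Delta_\#(ab)=\rho(a)\Delta(b).\qquad\square$$

This is the usual formula for the smash coproduct. By naturality, $y\in E$ acts as $\Delta_\#(y)$ on every $V\odot V'$, and as $\rho(y)$ on every $V\boxtimes N$.

For $v$ in a covariant module $V$, the expression $(v\otimes1)\rho(ab)=P_V(v\otimes a)(b\otimes1)$ is an element of $V\otimes A$, natural in $V$. Proposition 2.6 gives $(\iota\otimes\varepsilon)((v\otimes1)\rho(y))=vy$. For $v\otimes n\in V\boxtimes N$ it also gives
$$((v\otimes n)\otimes1)\rho(y)=(1\otimes n\otimes1)(\iota\otimes\Delta)\big((v\otimes1)\rho(y)\big).\tag{3.2}$$

**3.3 Proposition** The map $T_2^\#(z\otimes y)=(z\otimes1)\Delta_\#(y)$ is a bijection of $E\otimes E$.

**Proof:** If $P_E(z\otimes a)=\sum z_i\otimes a_i$, then $(z\otimes1)\Delta_\#(ab)=\sum z_ib_{(1)}\otimes a_ib_{(2)}$. So on $E\otimes A\otimes B$ we have
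$$T_2^\#=(t^B_E)_{13}(g_E)_{12}(t_E)_{12},\tag{3.3}$$
which is a composition of bijections. $\square$

## 4. The bicrossproduct for arbitrary multiplier Hopf algebras

We first state the three *main results*.

**4.1 Theorem** Let $(A,B)$ be a matched pair of multiplier Hopf algebras and let $E=A\#B$. Then $(E,\Delta_\#)$ is a multiplier Hopf algebra if and only if
$$\text{(F1)}\quad\rho(E)(1\otimes A)\subseteq E\otimes A\qquad\text{and}\qquad\text{(F2)}\quad BE=E.$$
In that case the counit and the antipode are given by
$$\varepsilon_\#(ab)=\varepsilon(a)\varepsilon(b),\qquad S_\#(ab)=\sum S_B(a_{(-1)}b)\,S_A(a_{(0)}).\qquad\square$$

Condition (F1) says that $\sum a_{(1)}\otimes\Gamma(a_{(2)})(b\otimes a')$ lies in $A\otimes B\otimes A$. This is the first half of Assumption 2.6 in [De-VD-W1]. The second half of that assumption is $(1\otimes A)\rho(E)\subseteq E\otimes A$. Condition (F2) says that $B$ sits non-degenerately in $M(E)$. If $A$ and $B$ are Hopf algebras, then $E$ is unital and both conditions hold, so we recover Majid's theorem.

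**4.2 Theorem** Conditions (F1) and (F2) hold in each of the following cases:

(a) the map $T_3$ of $A$ has range equal to $A\otimes A$;

(b) the map $T_4$ of $B$ has range in $B\otimes B$ and is injective.

In both cases $BA=E$. In case (a) we also have $(1\otimes A)\rho(E)=E\otimes A$. In particular, *if at least one of $A$ and $B$ is regular, then $A\#B$ is a multiplier Hopf algebra*. $\square$

So when both factors are regular, all of Assumption 2.6 follows from (M1)–(M4). By Remark 2.5, our matched pairs are then exactly those of [De-VD-W1].

**4.3 Theorem** The pair $(E,\Delta_\#)$ is a regular multiplier Hopf algebra if and only if $A$ and $B$ are regular. It is an algebraic quantum group if and only if $A$ and $B$ are algebraic quantum groups. $\square$

*The criterion*

The main step towards Theorem 4.1 is the following.

**4.4 Proposition** Assume (F1) and (F2). Then $\Theta(y\otimes d)=\rho(y)(1\otimes d)$ defines a bijection of $E\otimes A$.

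**Proof:** i) Suppose that $\sum\rho(y_k)(1\otimes d_k)=0$. Let this identity act on $(E\boxtimes A)\otimes A$. By (3.2) and non-degeneracy, for all $v\in E$,
$$(\iota\otimes T_1)\Big(\sum(v\otimes1)\rho(y_k)\otimes d_k\Big)=0.$$
Cancel $T_1$ and apply $\varepsilon$ to the middle factor. We get $\sum vy_k\otimes d_k=0$. So $\Theta$ is injective.

ii) We show that the range of $\Theta$ contains $\rho(E)(E\otimes A)$. Take $z,y\in E$ and write $(z\otimes1)\rho(y)=\sum z_i\otimes c_i$. For $\eta\in E\otimes A$, the map $z'\mapsto\eta\rho(z')$ is a morphism from $E$ to $E\boxtimes A$. If $\eta\rho(z)=\sum v_j\otimes n_j$, then naturality and (3.2) give
$$\sum\eta\rho(z_i)\otimes c_i=\sum(1\otimes n_j\otimes1)(\iota\otimes\Delta)\big((v_j\otimes1)\rho(y)\big).$$
Applying $\iota\otimes\mu$ we find
$$\sum\eta\rho(z_i)(1\otimes S(c_i))=\sum v_jy\otimes n_j=\eta\rho(z)(y\otimes1).$$
As $\eta$ is arbitrary, $\rho(z)(y\otimes d)=\Theta(\sum z_i\otimes S(c_i)d)$ for all $d\in A$.

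iii) It remains to show that every $w\in E\otimes A$ lies in $\rho(E)(E\otimes A)$. By (F2) we may take $w=by\otimes d$ with $b\in B$ and $y\in E$. Choose $a$ with $\varepsilon(a)=1$. By (F1) we can write $\rho(a)(b\otimes d)=\sum a_ib_i\otimes d_i$. Let this identity act on $(L\otimes E)\otimes A$ with $L=A$. By (2.1) we get, for all $l\in A$,
$$\sum la_{(1)}\otimes\rho(a_{(2)})(b\otimes d)=\sum la_{i(1)}\otimes a_{i(2)}b_i\otimes d_i.$$
Multiply from the right by $1\otimes y\otimes1$. By (F2) we have $b_iy\in E=AE$. Hence $\zeta=\sum a_{i(1)}\otimes a_{i(2)}b_iy\otimes d_i$ is a well-defined element of $A\otimes E\otimes A$, and
$$\sum la_{(1)}\otimes\rho(a_{(2)})w=(l\otimes1\otimes1)\zeta.$$
Lemma 1.1.ii gives $e\in A$ with $w=\rho(e)w$. If $fb=b$, then $w=\rho(ef)w$ with $ef\in E$. $\square$

**Proof** (of Theorem 4.1): i) Assume (F1) and (F2). Then $E$ is a unital left module over both $A$ and $B$. The map
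$$T_1^\#(ab\otimes y)=\Delta_\#(ab)(1\otimes y)=\rho(a)\Delta(b)(1\otimes y)$$
is a composition of two maps. The first is $a\otimes b\otimes y\mapsto a\otimes\Delta(b)(1\otimes y)$. It is obtained by tensoring the map $T_1$ of $B$ with $E$ over $B$. The second is $ab\otimes y\mapsto\rho(ab)(1\otimes y)$. It is obtained by tensoring $\Theta$ with $E$ over $A$. So $T_1^\#$ is a bijection of $E\otimes E$. In particular $\Delta_\#(E)\subseteq M(E\otimes E)$. The map $T_2^\#$ is bijective by Proposition 3.3.

For coassociativity, take $x,y,z\in E$ and consider
$$(x\otimes1\otimes1)(\Delta_\#\otimes\iota)T_1^\#(y\otimes z)\qquad\text{and}\qquad\big((\iota\otimes\Delta_\#)T_2^\#(x\otimes y)\big)(1\otimes1\otimes z).$$
Both send $\xi\in E\otimes E\otimes E$ to $((\xi(x\otimes1\otimes1))y)(1\otimes1\otimes z)$. Here $y$ acts on $(E\odot E)\odot E$ in the first case and on $E\odot(E\odot E)$ in the second. These actions agree by Proposition 3.1. So $E$ is a multiplier Hopf algebra.

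By (3.3) and Proposition 2.6.iii we have $(\iota\otimes\varepsilon_\#)T_2^\#(z\otimes y)=zy$, and this characterizes the counit. The antipode is determined by $zS_\#(y)=(\iota\otimes\varepsilon_\#)(T_2^\#)^{-1}(z\otimes y)$. Inverting the three factors in (3.3) gives
$$zS_\#(ab)=\sum zS_B(b)S_B(a_{(-1)})S_A(a_{(0)}),$$
which is the stated formula.

ii) Conversely, assume that $E$ is a multiplier Hopf algebra. By Proposition 2.6.iii, $\pi(ab)=\varepsilon(b)a$ defines a homomorphism from $E$ onto $A$. From (3.3) we get $(\iota\otimes\pi)T_2^\#(z\otimes x)=(z\otimes1)\rho(x)$. Multiplying by $1\otimes\pi(y)$ and cancelling $z$, we obtain
$$(\iota\otimes\pi)T_1^\#(x\otimes y)=\rho(x)(1\otimes\pi(y)).$$
So $\rho(E)(1\otimes A)=E\otimes A$. This proves (F1). It also shows that $E\otimes E=\rho(A)(B\otimes E)$.

Now take $b\in B$ and $y\in E$, and put $w=\Delta(b)(1\otimes y)\in M_r(E\otimes E)$. Choose $a$ with $\varepsilon(a)=1$. As $\rho(a)w=T_1^\#(ab\otimes y)$ lies in $E\otimes E$, we can write $\rho(a)w=\sum\rho(a_i)w_i$ with $w_i\in B\otimes E$. Let this identity act on $(L\otimes E)\otimes E$ with $L=A$. The operators $w$ and $w_i$ do not touch the factor $L$. So (2.1) gives
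$$\sum la_{(1)}\otimes\rho(a_{(2)})w=\sum la_{i(1)}\otimes\rho(a_{i(2)})w_i.$$
By Lemma 1.1.i, $w$ equals the element $\zeta=\sum\varepsilon(a_i)w_i$ of $B\otimes E$. Thus
$$\sum fb_{(1)}\otimes b_{(2)}y=(f\otimes1)\zeta\quad\text{in }B\otimes M_r(E),\text{ for all }f\in B.$$
Applying $\varepsilon\otimes\iota$ shows that $by\in E$. Taking $\varepsilon(b)=1$ and applying Lemma 1.1.ii to $B$ shows that $y\in By$. This proves (F2). $\square$

*The case of one regular factor*

Define the twist and cotwist maps by
$$R(m\otimes a)=ma\in M_r(E),\qquad T(ab)=\Gamma(a)(b\otimes1)\in B\otimes A,$$
where $m\in M(B)$, $a\in A$ and $b\in B$.

**4.5 Lemma** The map $R$ is injective on $M(B)\otimes A$. If $BA\subseteq E$, then $TR=P$ on $B\otimes A$.

**Proof:** The element $ma$ sends $c\otimes x\in B\boxtimes A$ to $(1\otimes x)P(cm\otimes a)$. As $P$ is injective, so is $R$.

For $y\in E$ and $c\in B$, formula (1.2) gives $(c\otimes1)T(y)=(c\otimes1)((f\otimes1)\rho(y))$ for large $f$ in the covariant module $B$. If $y=ba$, then $(f\otimes1)\rho(y)=P(fb\otimes a)$, and $fb=b$ for large $f$. $\square$

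In case (a) below, the antipode moves a covering from one side to the other, much as in [VD4]. Case (b) needs a different argument.

**Proof** (of Theorem 4.2): *Case* (a). For every $A$-module $N$, the formula $n\otimes a\mapsto\sum a_{(1)}\otimes na_{(2)}$ now defines a map from $N\otimes A$ onto $A\otimes N$. For $N=B$ this map is $R$, by covariance. So $BA=E$, and (F2) follows.

Next let $N$ be $A$ or $E$, and let $\xi\in B\boxtimes N$. Then
$$\xi\rho(a)=\sum a_{(1)}\otimes(\xi\bullet a_{(2)})\ \in\ A\otimes B\otimes N=E\otimes N.\tag{4.1}$$
To see this, multiply from the left by $z\otimes1$ with $z\in E$, and use (2.1) and the morphism $z\otimes b\mapsto zb$. With $N=A$ we conclude that $(1\otimes A)\rho(E)=(B\otimes A)\rho(A)=E\otimes A$.

So any $y\otimes x\in E\otimes A$ can be written as $\sum(1\otimes x_i)\rho(y_i)$. Let this identity act on $(E\boxtimes A)\otimes A$. By (3.2), for $v\in E$ and $n\in A$,
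$$(v\otimes n)\rho(y)\otimes x=\sum(1\otimes n\otimes x_i)(\iota\otimes\Delta)\big((v\otimes1)\rho(y_i)\big).$$
Applying $\iota\otimes\mu$ and cancelling $v\otimes n$ gives $\rho(y)(1\otimes S(x))=\sum y_i\otimes S(x_i)$. Because $S(A)A=A$, this proves (F1).

*Case* (b). As $T_4$ is injective, there is a linear map $\kappa:B\otimes B\to B$ with $\kappa(\Delta(c)(b\otimes1))=\varepsilon(c)b$ for all $b,c$. Consider the covariant module $Y=B\boxtimes(B\boxtimes A)$ and the linear map
$$\Xi:Y\to E,\qquad\Xi(c\otimes c'\otimes x)=x\#\kappa(c\otimes c').$$
Fix $f\in B$ with $\varepsilon(f)=1$. For $b\in B$ put $\beta=\Delta(f)(b\otimes1)\in B\otimes B$.

i) We claim that, in $Y$,
$$(\beta\otimes x)\bullet a=\sum(\Delta\otimes\iota)\big((f\otimes x)\bullet a_{(1)}\big)\,((b\triangleleft a_{(2)})\otimes1\otimes1).\tag{4.2}$$
Condition (M3) says that $T_2$ is a morphism from $L\otimes B$, with $L=B$, to $B\odot B$. By (2.1) and (3.1) it follows that
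$$((c\otimes1)\Delta(f)\otimes x)\bullet a=\sum((c\triangleleft a_{(1)})\otimes1\otimes1)(\Delta\otimes\iota)\big((f\otimes x)\bullet a_{(2)}\big).$$
Multiplication $L\otimes B\to B$ is also a morphism. Using this, then the covariance of $Y$, and then the last formula, we get
$$\begin{aligned}
\sum&((c\triangleleft a_{(1)})\otimes1\otimes1)\big((\beta\otimes x)\bullet a_{(2)}\big)=((c\otimes1)\beta\otimes x)\bullet a\\
&=\sum\big(((c\otimes1)\Delta(f)\otimes x)\bullet a_{(1)}\big)((b\triangleleft a_{(2)})\otimes1\otimes1)\\
&=\sum((c\triangleleft a_{(1)})\otimes1\otimes1)(\Delta\otimes\iota)\big((f\otimes x)\bullet a_{(2)}\big)((b\triangleleft a_{(3)})\otimes1\otimes1).
\end{aligned}$$
As $t_B$ is surjective and the product is non-degenerate, (4.2) follows.

ii) By Proposition 2.6.iii we have $(\varepsilon\otimes\iota)((f\otimes x)\bullet a)=xa$. Multiply (4.2) from the right by $b'\otimes1\otimes1$ and apply $\Xi$. The result is $\sum xa_{(1)}\#(b\triangleleft a_{(2)})b'$. Hence
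$$\Xi((\beta\otimes x)y)=(xb)y\tag{4.3}$$
for all $y\in E$. By inserting an element of $E$ that fixes both $\beta\otimes x$ and $xb$, we extend this to $y\in M_r(E)$. In the same way, for $w\in M_r(E\otimes A)$ and $x'\in A$,
$$(\Xi\otimes\iota)((\beta\otimes x\otimes x')w)=(xb\otimes x')w.\tag{4.4}$$

iii) With $y=a\in A$, formula (4.3) gives $x(ba)=x\,\Xi(P_{B\odot B}(\beta\otimes a))$ for all $x\in A$. So $BA\subseteq E$, and $TR=P$ by Lemma 4.5.

The map $T$ is injective. Indeed, suppose that $\sum\Gamma(a_k)(b_k\otimes1)=0$. Apply $\iota\otimes\Gamma$ and multiply from the left by $\Delta(f)\otimes1$ to get
$$\sum(\Delta\otimes\iota)\big((f\otimes1)\Gamma(a_k)\big)(b_k\otimes1\otimes1)=0.$$
Then $\Xi$ gives $\sum a_k\#b_k=0$. Since $TR=P$ is surjective and $T$ is injective, $BA=E$. This proves (F2).

iv) Take $y\in E$ and $d\in A$, and write $\beta=\sum c_i\otimes c_i'$. The elements
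$$\theta_i=(\iota\otimes\Delta)\big((c_i\otimes1)\rho(y)\big)(1\otimes1\otimes d)$$
belong to $B\otimes A\otimes A$. By (3.2) with $V=B$ and $N=B\boxtimes A$,
$$(\beta\otimes x\otimes x')\rho(y)(1\otimes d)=\sum(1\otimes(c_i'\otimes x)\otimes x')\theta_i.$$
An element $a'$ in the middle leg of $\theta_i$ contributes $(c_i'\otimes x)\bullet a'=(1\otimes x)P(c'_i\otimes a')$. So the right hand side equals $(1\otimes1\otimes x\otimes x')\theta$, where $\theta\in B\otimes B\otimes A\otimes A$ does not depend on $x$ and $x'$. By (4.4),
$$(x\otimes x')\rho(by)(1\otimes d)=(x\otimes x')(\Xi\otimes\iota)\theta.$$
Hence $\rho(by)(1\otimes d)\in E\otimes A$. Together with (F2), this gives (F1). $\square$

*Regularity and integrals*

Once Theorem 4.2 is known, the "if" parts of Theorem 4.3 are Theorems 4.1 and 4.3 of [De-VD-W1]. We recall their short arguments. For extensions of Hopf algebras, the statement about integrals goes back to [A-C].

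**Proof** (of Theorem 4.3): i) In case (a), $R$ is a bijection from $B\otimes A$ to $E$, and $T=PR^{-1}$ is bijective. Theorem 4.1 says that $S_\#=R(S_B\otimes S_A)T$. So $E$ is regular if $A$ and $B$ are.

Conversely, let $E$ be regular. By (3.3) we have $(\pi\otimes\pi)T_2^\#=T_2(\pi\otimes\pi)$. This implies
$$\pi S_\#=S_A\pi,\qquad(\pi\otimes\pi)((1\otimes z)\Delta_\#(y))=(1\otimes\pi(z))\Delta(\pi(y)).$$
The first equation gives $S_A(A)=A$. The second shows that (a) holds, so $T$ is bijective. Now
$$R(S_B(B)\otimes A)=S_\#(E)=E=R(B\otimes A),$$
and Lemma 4.5 gives $S_B(B)=B$. Finally $S_B\otimes S_A$ is injective because $S_\#$ is. So both antipodes are bijections.

ii) Let $A$ and $B$ be algebraic quantum groups with right integrals $\psi_A$ and $\psi_B$. Put $\psi(ab)=\psi_A(a)\psi_B(b)$. Invariance of $\psi_A$ gives $\psi(ba)=\psi(ab)$. Formula (4.1) with $\xi=(1\otimes y)\Delta(b)$ gives
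$$(\psi\otimes\iota)((1\otimes y)\Delta_\#(ba))=\psi_A(a)(\psi_B\otimes\iota)\xi=\psi(ba)y.$$
So $\psi$ is a right integral.

iii) Conversely, let $E$ be regular with a left integral $\varphi$. By i), $A$ and $B$ are regular. Apply $\pi$ to the equation
$$(\iota\otimes\varphi)((z\otimes1)\Delta_\#(ab))=\varphi(ab)z.$$
We find that $a\mapsto\varphi(ab)$ is left invariant on $A$ for every $b$. So $A$ has a left integral $\varphi_A$, and by uniqueness $\varphi(ab)=\varphi_A(a)\omega(b)$ for a non-zero functional $\omega$ on $B$.

By naturality the same equation holds for $z$ in the covariant module $B$. Multiply it from the left by $c\in B$, take $z$ large, and use (1.2). Choosing $a$ with $\varphi_A(a)=1$ and cancelling $c$, we obtain in $M(B)$
$$uF(b)=\omega(b)1,\qquad\text{where }u=(\iota\otimes\varphi_A)\Gamma(a)\text{ and }F(b)=(\iota\otimes\omega)\Delta(b).$$
(The multiplier $u$ is the one studied in Proposition 1.4 of [De-VD-W2].) Since $\Delta(F(b))=\sum b_{(1)}\otimes F(b_{(2)})$, we have $(1\otimes u)\Delta(F(b))=F(b)\otimes1$. Multiply from the left by $p\otimes q$ and apply $\mu$. By (0.2) this gives $F(b)=\omega(b)\gamma$ with $\gamma=S(u)$.

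It follows that $\Delta(\gamma)=\gamma\otimes\gamma$ and $\varepsilon(\gamma)=1$. By (0.2), $\gamma$ is invertible. The equation $F(\gamma b)=\omega(\gamma b)\gamma$ now says that $b\mapsto\omega(\gamma b)$ is a left integral on $B$. $\square$

*The examples*

**4.6 Example** In Example 2.7 the factor $B$ is regular, so $A\#B$ is a multiplier Hopf algebra by Theorem 4.2. It has no identity because $K$ is infinite. The free Hopf algebra on one $2\times2$ matrix coalgebra is a retract of $A$, and its antipode is not bijective (Theorem 11 in [T]). So $A$ is not regular, and by Theorem 4.3 neither is $A\#B$. For the groups (2.2), both the action and the coaction are non-trivial. This bicrossproduct falls outside both [M2] and [De-VD-W1]. $\square$

In Sections 2 and 5 of [De-VD-W1], the authors suggest that the variable $a$ in $\Gamma(a)(b\otimes d)$ should be covered for given $b\in B$ and $d\in A$, at least for algebraic quantum groups or for matched pairs. This would have implied their Assumption 2.6. The assumption does hold, but the suggested property does not.

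**4.7 Proposition** For the matched pair of algebraic quantum groups in Example 2.8, there are $b\in B$ and $d\in A$ such that $F(a)=\Gamma(a)(b\otimes d)$ is covered neither from the left nor from the right.

**Proof:** Let $O=\mathbb Z_p^2$, and let $b$ and $d$ both be the indicator function $1_O$. At $k=(1,0)$ we have
$$F(a)(k)=\int a(h)\,1_{(h\triangleleft k)+O}\,dh.$$
As $A$ is commutative, it is enough to consider one side. Suppose that $F(ae)=F(a)$ for all $a$. For large $n$, the element $h_0=(p^n,0)$ satisfies $\lambda_{h_0}e=e$. Then
$$F(a\lambda_{h_0})=F(a\lambda_{h_0}e)=F(ae)=F(a).$$
Take $a$ with integral $1$, supported in a small neighbourhood of $h$. We find that $(h+h_0)\triangleleft k-h\triangleleft k\in O$ for every $h\in H$. With $h=(s,0)$, this says that $2sp^n+p^{2n}\in\mathbb Z_p$ for all $s\in\mathbb Q_p$, which is false. $\square$

## 5. Conclusion and further research

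We have extended the bicrossproduct theorem to arbitrary multiplier Hopf algebras. Majid's conditions always give the smash product, its coproduct and the bijectivity of $T_2^\#$. Conditions (F1) and (F2) are exactly what is needed for $T_1^\#$, and one regular factor forces them. Reversing all products and coproducts gives the corresponding results for a left action and a right coaction. Multiplier Hopf $^*$-algebras are always regular, so for them the gain is only the removal of the covering assumption.

Some questions remain. We do not know whether (F1) or (F2) can fail for a matched pair. In a counterexample both factors would be non-regular, and at least one would have no identity. We have also not treated cocycles.

Finally, Van Daele asks in [VD4] for non-trivial multiplier Hopf algebras that are not regular, and in particular for one whose antipode does not map the algebra into itself. Example 4.6 gives a family of non-regular ones, but their antipodes do preserve the algebra. So we do not settle that question. None of our proofs depends on its answer.

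## References

**[A-C]** N. Andruskiewitsch & J. Cuadra: *On the structure of (co-Frobenius) Hopf algebras*. J. Noncommut. Geom. **7** (2013), 83–104.

**[B-S-V]** S. Baaj, G. Skandalis & S. Vaes: *Non-semi-regular quantum groups coming from number theory*. Commun. Math. Phys. **235** (2003), 139–167.

**[De1]** L. Delvaux: *Semi-direct products of multiplier Hopf algebras: Smash products*. Comm. Algebra **30** (2002), 5961–5977.

**[De2]** L. Delvaux: *Semi-direct products of multiplier Hopf algebras: Smash coproducts*. Comm. Algebra **30** (2002), 5979–5997.

**[De-VD-W1]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of multiplier Hopf algebras*. arXiv:0903.2974 (March 2009). Published in J. Algebra **343** (2011), 11–36.

**[De-VD-W2]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of algebraic quantum groups*. Internat. J. Math. **24** (2013). arXiv:1202.0746.

**[Dr-VD-Z]** B. Drabant, A. Van Daele & Y. Zhang: *Actions of multiplier Hopf algebras*. Comm. Algebra **27** (1999). arXiv:math/9803005.

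**[J-Ve]** K. Janssen & J. Vercruysse: *Multiplier Hopf and bi-algebras*. arXiv:0901.3103.

**[L-VD]** M.B. Landstad & A. Van Daele: *Groups with compact open subgroups and multiplier Hopf $^*$-algebras*. Expo. Math. **26** (2008), 197–217.

**[M1]** S. Majid: *Physics for algebraists: Non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction*. J. Algebra **130** (1990), 17–64.

**[M2]** S. Majid: *Foundations of quantum group theory*. Cambridge University Press, 1995.

**[T]** M. Takeuchi: *Free Hopf algebras generated by coalgebras*. J. Math. Soc. Japan **23** (1971), 561–582.

**[V-V]** S. Vaes & L. Vainerman: *Extensions of locally compact quantum groups and the bicrossed product construction*. Adv. Math. **175** (2003), 1–101.

**[VD1]** A. Van Daele: *Multiplier Hopf algebras*. Trans. Amer. Math. Soc. **342** (1994), 917–932.

**[VD2]** A. Van Daele: *An algebraic framework for group duality*. Adv. Math. **140** (1998), 323–366.

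**[VD3]** A. Van Daele: *Tools for working with multiplier Hopf algebras*. Arab. J. Sci. Eng. **33** 2C (2008), 505–527.

**[VD4]** A. Van Daele: *Single sided multiplier Hopf algebras*. arXiv:2403.06863.

**[VD-Ve]** A. Van Daele & J. Vercruysse: *Multiplier algebras and local units*. arXiv:2507.08769.
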